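# Hodge-theoretic interpretation of stable pair compactifications of moduli of hyperplanes in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Deligne–Mostow weights, the Baily–Borel compactification attached to cyclic covers of the line is a GIT quotient. We consider abelian covers of $\mathbb P^d$ branched along $n$ general hyperplanes, for all $d$ and $n$, where the period maps are in general not classical. We prove that the period map always extends to a morphism from the normalized KSBA moduli space of stable hyperplane arrangements to the Baily–Borel compactification. For all weights outside finitely many proper subgroups, this morphism is an isomorphism. The same holds for complete intersections of Fermat type of every degree at least three.

## 1. Introduction

A moduli space with a period map can be compactified by degenerate varieties or by degenerate Hodge structures. The two constructions have been matched mainly for moduli spaces that are locally symmetric: abelian varieties [Ale02], K3 surfaces [AE23], and the ball quotients of points in the line and of cubic surfaces [GKS21]. Bakker, Filipazzi, Mauri and Tsimerman [BFMT25] have now constructed a Baily–Borel compactification for every period image. Its comparison with the KSBA compactification is a problem raised in [GGLR17]; see also [GK21].

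Here we carry out this comparison for covers of projective space branched along hyperplanes, in every dimension and for any number of hyperplanes. In the typical case the two compactifications are equal.

### 1.1. Baily–Borel compactifications for arbitrary weights

Fix $2\le r\le n-2$ and put $d=r-1$. Let $\mathbf X=\mathbf X(r,n)$ be the moduli space of $n$ labeled hyperplanes $H_i=\{\ell_i=0\}$ in general position in $\mathbb P^d$. Let $\overline{\mathbf X}$ be the normalization of Kapranov's Chow quotient of the Grassmannian [Kap93]. By [HKT06], this is the normalized KSBA compactification for the pairs $(\mathbb P^d,\sum H_i)$. For $r=2$ it is $\overline{\mathrm M}_{0,n}$.

A *weight* is a nonzero torsion point of the compact torus
$$\mathbb T=\{\alpha\in(\mathbb R/\mathbb Z)^n:\textstyle\sum\alpha_i=0\}.$$
A weight of order $m$ defines the cyclic cover $u^m=\prod\ell_i^{m\alpha_i}$. The part of its middle cohomology on which the deck group acts by primitive characters forms a polarizable variation of Hodge structure $\mathcal V_\alpha$ on $\mathbf X$. For $r=2$ these are the variations of [DM86].

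For a variation $\mathcal V$ on $\mathbf X$, let $\mathbf X^{\rm bb}_{\mathcal V}$ be the Proj of the ring of moderate growth sections of its Griffiths bundle. When the period map is generically finite, this is the normalization in $\mathbb C(\mathbf X)$ of the Baily–Borel compactification of the period image.

**Theorem 1.1.** *Let $\mathcal V$ be a finite direct sum of variations $\mathcal V_\alpha$, or the middle cohomology of any abelian cover branched along the hyperplanes. Then the period map extends to a morphism*
$$\overline\Phi_{\mathcal V}\colon\overline{\mathbf X}\longrightarrow\mathbf X^{\rm bb}_{\mathcal V}.$$

Such an extension is not formal. Semi-log canonical singularities control only the extreme pieces of the limit Hodge filtration, while for $d\ge3$ the Griffiths bundle involves the other pieces as well.

Our main result says that $\overline\Phi_{\mathcal V}$ is almost always an isomorphism.

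**Theorem 1.2.** *There are finitely many proper closed subgroups of $\mathbb T$, depending only on $r$ and $n$, such that the following hold for every weight $\alpha$ outside their union.*

1. *The morphism $\overline\Phi_{\mathcal V_\alpha}\colon\overline{\mathbf X}\to\mathbf X^{\rm bb}_{\mathcal V_\alpha}$ is an isomorphism.*
2. *There are no cusps: the period map $\mathbf X\to\Gamma\backslash D$ extends to a finite holomorphic map $\overline{\mathbf X}\to\Gamma\backslash D$.*
3. *The rational Hodge structure assigned to a stable arrangement is the direct sum of the twisted middle cohomology groups of its components.*

Among the weights of prime order $p$, the excluded proportion is therefore $O(1/p)$. The Deligne–Mostow weights, which give a GIT quotient, belong to the exceptional cases whenever that quotient differs from $\overline{\mathrm M}_{0,n}$. Definition 3.3 gives an explicit sufficient condition on $\alpha$.

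The proofs compare the curves contracted on the two sides. For Theorem 1.1 we compute the limit Hodge structure tropically and find that it depends only on the stable limit. For Theorem 1.2 we identify the top Hodge lines of suitable Galois conjugates of $\alpha$ with GIT polarizations. We then show that the conjugates of a typical weight visit every GIT chamber.

### 1.2. Complete intersections of Fermat type

Embed $\mathbb P^d$ in $\mathbb P^{n-1}$ by the forms $\ell_i$. Its preimage $Y_N$ under $(z_i)\mapsto(z_i^N)$ is a smooth complete intersection of $n-r$ diagonal hypersurfaces of degree $N$. For these covers no genericity is needed.

**Theorem 1.3.** *For every $N\ge3$, the Baily–Borel compactification of $\mathbf X$ defined by $H^d(Y_N)$ is isomorphic to $\overline{\mathbf X}$.*

The bound is sharp. For $N=2$ and $(r,n)=(3,5)$, the $Y_N$ are del Pezzo surfaces and the period map is constant.

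**Corollary 1.4.** *Let $N>r$, so that $Y_N$ is canonically polarized. Take the closure of the locus of the $Y_N$ in the KSBA moduli space of stable varieties. Its normalization in $\mathbb C(\mathbf X)$ is the Baily–Borel compactification of Theorem 1.3.*

In every dimension this gives families of smooth varieties of general type, with arbitrarily many moduli, whose KSBA and Baily–Borel compactifications agree.

### 1.3. Weighted stable arrangements

Let $b\in(0,1]^n$ be rational with $\sum b_i>r$. Let $\overline{\mathbf X}_b$ be the normalized closure of $\mathbf X$ in Alexeev's moduli space of stable pairs with coefficients $b$ [Ale08]. These spaces are Hodge-theoretic too, if the Griffiths bundle is replaced by top Hodge lines.

**Theorem 1.5.** *For every $b$, the space $\overline{\mathbf X}_b$ is the Proj of the ring of moderate growth sections of a tensor product of top Hodge lines. These lines belong to eigenspaces of cyclic covers with exponents $0<a_i<b_i$ satisfying $\sum a_i=r$.*

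For $r=2$ this applies to all Hassett spaces. In particular it applies to those that [GKS21, Theorem 1.1] identifies, up to a symmetric group, with toroidal compactifications of ball quotients.

**Earlier work and scope.** For $r=2$, Theorem 1.1 follows classically from admissible covers. The resulting Hodge bundles on $\overline{\mathrm M}_{0,n}$ are studied in [Fed11]. Extensions of eigenperiod maps of points in the line beyond the Deligne–Mostow list appear in [CDKP22, DG23]. Stable pair compactifications of particular abelian covers of the plane are constructed in [AP09, FNWZ26].

We use the tropical formula of Katz and Stapledon [KS16], Kapranov's maps from the Chow quotient to the GIT quotients, and Terasoma's description of Fermat complete intersections by exterior powers [Ter88]. Proposition 3.2 is an instance of the expected relation between the moduli part of the canonical bundle formula and GIT; compare [PS09] for $r=2$.

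We work with normalizations throughout. We do not determine which curves are contracted for the remaining special weights, and we do not claim that the finite map in Theorem 1.2(2) has degree one.

## 2. Extension of the period map to the moduli of stable arrangements

We collect the background in §2.1 and §2.2. The limit Hodge structures are computed in §2.3, and Theorem 1.1 is deduced in §2.4. Two general lemmas on contracted curves are postponed to §6.

### 2.1. Preliminaries on the Chow quotient

Let $T=(\mathbb C^*)^n/\mathbb C^*\subseteq\mathbb P^{n-1}$. A subspace $L\in\mathrm{Gr}(r,n)$ defines the arrangement complement $U_L=\mathbb P(L)\cap T$. Call an $r$-subset $B$ a *basis* of $L$ if the Plücker coordinate $p_B(L)$ is nonzero.

The matroid polytope $P_L$ is the convex hull of the indicator vectors $e_B$ of the bases. It lies in the hypersimplex
$$\Delta=\{x\in[0,1]^n:\textstyle\sum x_i=r\}.$$
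We call $L$ *connected* if $\dim P_L=n-1$. Otherwise $L$ splits along $\mathbb C^J\oplus\mathbb C^{J^c}$ for some nonempty proper subset $J$. We write $x(J)=\sum_{i\in J}x_i$.

Let $\mathrm{Gr}^\circ$ be the locus where all $p_B$ are nonzero, so that $\mathbf X=\mathrm{Gr}^\circ/T$. We fix the section $x\mapsto L_x$ given by the row spaces of matrices $(I_r\mid A)$ in which the first row and the first column of $A$ consist of ones. This realizes $\mathbf X$ as an open subset of an affine space.

A *chamber* is a connected component of the complement in $\Delta$ of the hyperplanes $x(J)=k$, where $k\in\mathbb Z$ and $J$ is nonempty and proper. If $L$ is connected, then $P_L$ is the closure of a union of chambers. Otherwise $P_L$ meets no chamber.

We use the following facts from [Kap93]; for (K2) see also [KT06, Spe08].

**(K1)** A point $\xi\in\overline{\mathbf X}$ determines a cycle $\sum_k\overline{TL_k}$, and each cycle comes from finitely many points. The $L_k$ are connected, and the $P_{L_k}$ are the maximal cells of a subdivision of $\Delta$. We call the $L_k$ the *components* of $\xi$. The $U_{L_k}$ are dense open subsets of the irreducible components of the stable pair.

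**(K2)** Let $L\in\mathrm{Gr}^\circ(\mathbb C(t))$. For $w\in\mathbb Q^n$ put $L_w=\lim_{t\to0}t^{-w}L$. Then $U_{L_w}$ is the initial degeneration of $U_L$ at $w$. The tropical variety of $U_L$ has a rational polyhedral structure such that $L_w=L_F$ is constant on each open face $F$. The vertices are the faces with $L_F$ connected, and they give the components of the limit of $L$ in $\overline{\mathbf X}$.

**(K3)** Forgetting a hyperplane, and restricting to a hyperplane, extend to morphisms of Chow quotients.

**(K4)** Let $a$ be a rational point of a chamber. The GIT quotient $Q_a=\mathrm{Gr}(r,n)/\!/_aT$ is the geometric quotient of $\{L:a\in P_L\}$. There is a birational morphism $q_a\colon\overline{\mathbf X}\to Q_a$ sending $\xi$ to the component whose polytope contains $a$.

Fix a smooth projective compactification $Z$ of $\mathbf X$ with simple normal crossing boundary and a morphism $\pi\colon Z\to\overline{\mathbf X}$. We may blow up its boundary whenever convenient.

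By an *arc* we mean a point of $\mathbf X(\mathbb C(t))$. Every $z\in Z$ is the limit at $t=0$ of an arc: take a formal arc with limit $z$ and truncate its affine coordinates at high order.

### 2.2. The variations of Hodge structure

A weight $\alpha$ of order $m$ is a character of $\pi_1(T)$, so it defines a rank one local system $\mathcal L_\alpha$ and a cyclic isogeny onto $T$. Let $[\alpha]=\{j\alpha:j\in(\mathbb Z/m)^*\}$ be its Galois orbit. Let $\mathcal Q_\alpha$ be the summand of the direct image of $\mathbb Q$ under the isogeny whose complexification is $\bigoplus_{\beta\in[\alpha]}\mathcal L_\beta$.

We call $\alpha$ *nonresonant* if $\alpha(J)\ne0$ for every nonempty proper subset $J$.

**Lemma 2.1.** *Suppose that $L\in\mathrm{Gr}^\circ$ and all $\alpha_i\ne0$, or that $L$ is connected and $\alpha$ is nonresonant. Then $H^i_c(U_L,\mathcal Q_\alpha)=H^i(U_L,\mathcal Q_\alpha)$. This group vanishes for $i\ne d$ and is pure of weight $d$ for $i=d$.*

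*Proof.* In the first case compactify $U_L$ by $\mathbb P(L)$. In the second, blow up all intersections of the hyperplanes in order of increasing dimension. The boundary has normal crossings. The monodromy of $\mathcal L_\beta$ around a boundary divisor is $e^{2\pi i\beta(J)}$, where $J$ indexes the hyperplanes containing its center, and this differs from $1$.

Hence $j_!\mathcal Q_\alpha=Rj_*\mathcal Q_\alpha$ for the open embedding $j$, and $H^i_c=H^i$. These groups have weights $\le i$ and $\ge i$ respectively. The vanishing follows because $U_L$ is smooth and affine. ∎

If all $\alpha_i\ne0$, the fiber of $\mathcal V_\alpha$ at $x$ is $H^d_c(U_{L_x},\mathcal Q_\alpha)$. If $\alpha$ has smaller support $I$, one first forgets the hyperplanes outside $I$. When $|I|\le r+1$ the remaining arrangement has no moduli, so $\mathcal V_\alpha$ is isotrivial, possibly zero.

The middle cohomology of the abelian cover with character group $A\subseteq\mathbb T$ is the sum of $H^d(\mathbb P^d)$ and the $\mathcal V_\alpha$, one for each Galois orbit in $A\setminus\{0\}$. A different choice of section $L_x$ twists the eigenspaces by local systems of finite order and affects nothing below.

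For a polarizable variation $\mathcal V$ on $\mathbf X$, let $\Lambda(\mathcal V)\in\operatorname{Pic}(Z)_{\mathbb Q}$ be the extension of $\bigotimes_p\det F^p$ that pulls back to Schmid's extension on any cover with unipotent local monodromy. We extend each $\det F^p$ of each complex eigenspace in the same way, and write these classes additively. We need three facts.

**(H1)** Each extended $\det F^p$ is nef [Gri70, FF19].

**(H2)** A meromorphic section $\sigma$ of a power of $\det F^p$ has order $\nu$ along a boundary divisor $\{t=0\}$ exactly when its Hodge norm satisfies $\log\|\sigma\|=\nu\log|t|+O(\log|\log|t||)$ near a general point of the divisor [Sch73].

**(H3)** If $\mathcal V$ is integral, then $\Lambda(\mathcal V)$ is semiample. This is [BFMT25, Corollary 1.3], applied on a Kawamata cover.

By definition,
$$\mathbf X^{\rm bb}_{\mathcal V}=\operatorname{Proj}\bigoplus_kH^0(Z,k\Lambda(\mathcal V)).$$
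The morphism $Z\to\mathbf X^{\rm bb}_{\mathcal V}$ has connected fibers and contracts exactly the curves of $\Lambda(\mathcal V)$-degree zero. By [BFMT25, Theorem 1.2], it is the Stein factorization of the map to the Baily–Borel compactification of the period image.

### 2.3. Limit Hodge structures along arcs

Let $\mathsf K$ be the Grothendieck group of graded-polarizable rational mixed Hodge structures. It is freely generated by the simple polarizable Hodge structures. Let $\overline{\mathsf K}$ be its quotient by the relations $[H]=[H(-1)]$.

For $z\in Z$, let $[\mathcal V]_z\in\mathsf K$ be the class of the limit mixed Hodge structure at $z$. It can be computed along any arc with limit $z$ [CKS86]. For $U\subseteq T$ put
$$h_\alpha(U)=\sum_i(-1)^i[H^i_c(U,\mathcal Q_\alpha)]\in\mathsf K.$$
This class does not change when $U$ is translated.

Recall that a closed subvariety $V$ of a torus over $\mathbb C(t)$ is *schön* if all its initial degenerations are smooth. By [KS16, Theorem 1.2], its motivic nearby fiber is then
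$$\sum_{F\text{ bounded}}(-1)^{\dim F}[\operatorname{in}_FV].\tag{2.1}$$
The sum runs over the bounded faces of a rational polyhedral structure on the tropical variety.

The image of the motivic nearby fiber in $\mathsf K$ is the alternating sum of the limit mixed Hodge structures on $H^i_c(V_t)$. For smooth projective varieties this is Steenbrink's weight spectral sequence [Ste76], and the general case follows by additivity; see [DL98, KS16].

**Proposition 2.2.** *Suppose that all $\alpha_i\ne0$. Let $L\in\mathrm{Gr}^\circ(\mathbb C(t))$, and let $L_k$ be the components of its limit in $\overline{\mathbf X}$. Let $H_{\lim}$ be the limit mixed Hodge structure of $H^d_c(U_{L(t)},\mathcal Q_\alpha)$. Then*
$$[H_{\lim}]=(-1)^d\sum_kh_\alpha(U_{L_k})\quad\text{in }\overline{\mathsf K}.\tag{2.2}$$
*If $\alpha$ is nonresonant, then $H_{\lim}$ is pure and isomorphic to $\bigoplus_kH^d(U_{L_k},\mathcal Q_\alpha)$.*

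*Proof.* For each divisor $j$ of $m$, let $T_j\to T$ be the isogeny defined by the subgroup of order $j$ in $\langle\alpha\rangle$. Write $U^{(j)}$ for the preimage of a subvariety $U\subseteq T$.

The variety $U_L^{(j)}$ has the same tropical variety as $U_L$, and its initial degenerations are the $U_{L_F}^{(j)}$. These are étale over arrangement complements, hence smooth. So (2.1) applies to $U_L^{(j)}$.

The cohomology of $U^{(j)}$ splits according to the orders of the characters. Möbius inversion gives
$$h_\alpha(U)=\sum_{j\mid m}\mu(m/j)\sum_i(-1)^i[H^i_c(U^{(j)})],$$
and the same identity holds for the limit mixed Hodge structures. Together with Lemma 2.1, this yields
$$(-1)^d[H_{\lim}]=\sum_{F\text{ bounded}}(-1)^{\dim F}h_\alpha(U_{L_F})\quad\text{in }\mathsf K.\tag{2.3}$$

Suppose that $\dim F>0$. By (K2), $L_F$ splits along some subset $J$. Thus $U_{L_F}$ is invariant under the subtorus that scales the coordinates in $J$. Each $U_{L_F}^{(j)}$ is then invariant under a one-dimensional subtorus of $T_j$, so it is a product $\mathbb C^*\times W$. Its class is divisible by $[\mathbb Q(-1)]-[\mathbb Q]$ and vanishes in $\overline{\mathsf K}$. Only the vertices remain, which proves (2.2).

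Now let $\alpha$ be nonresonant. For $\dim F>0$, every $\mathcal L_\beta$ with $\beta\in[\alpha]$ is nontrivial on the orbits of the subtorus above. Therefore $h_\alpha(U_{L_F})=0$ already in $\mathsf K$. By (2.3) and Lemma 2.1, the class of $H_{\lim}$ is that of $\bigoplus_kH^d(U_{L_k},\mathcal Q_\alpha)$, which is pure of weight $d$. Hence $H_{\lim}$ is pure, and the isomorphism follows from semisimplicity. ∎

### 2.4. Proof of Theorem 1.1

We claim that the image of $[\mathcal V_\alpha]_z$ in $\overline{\mathsf K}$ depends only on $\pi(z)$. If $\alpha$ has full support, this is (2.2). If its support $I$ has at least $r+2$ elements, apply (2.2) to the hyperplanes indexed by $I$. Their limit is determined by $\pi(z)$, by (K3). In the remaining case $\mathcal V_\alpha$ is isotrivial.

The class of $\mathcal V$ in $\overline{\mathsf K}$ is thus constant along every curve $C$ contracted by $\pi$. Lemma 6.1 gives $\Lambda(\mathcal V)\cdot C=0$. By Lemma 6.2, the morphism $Z\to\mathbf X^{\rm bb}_{\mathcal V}$ factors through $\pi$. ∎

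To prove that $\overline\Phi_{\mathcal V}$ is an isomorphism, it now suffices by Lemma 6.2 to check that
$$\Lambda(\mathcal V)\cdot C>0\quad\text{for every curve }C\subseteq Z\text{ not contracted by }\pi.\tag{2.4}$$

## 3. The Baily–Borel compactification for generic weights

We first give a Hodge-theoretic description of the GIT polarizations. We then combine it with the equidistribution of Galois orbits.

### 3.1. Top Hodge lines and GIT quotients

Let $a$ be a rational point of a chamber, and let $\alpha$ be its class in $\mathbb T$. The columns of an $r\times n$ matrix $M$ of rank $r$ define linear forms $\ell_i$ on $\mathbb C^r$. Put
$$\omega_M=\prod_i\ell_i^{-a_i}\cdot\Omega,\qquad \Omega=\sum_j(-1)^jy_j\,dy_1\wedge\dots\wedge\widehat{dy_j}\wedge\dots\wedge dy_r.$$
Since $\sum a_i=r$, this is a multivalued $d$-form on $\mathbb P^d$. Let $I(M)=\int_{\mathbb P^d}|\omega_M|^2$.

**Lemma 3.1.** *If $a$ lies in the interior of the matroid polytope of $M_0$, then $I$ is bounded above and below by positive constants near $M_0$.*

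*Proof.* We integrate over the unit sphere of $\mathbb C^r$. For $M$ near $M_0$ there are constants $c,c'>0$ with $c\le\max_j|\ell_j|\le c'$ on the sphere. The second inequality gives the lower bound for $I$.

Choose $\epsilon>0$ so small that, for each $j$, the point $(a-\epsilon re_j)/(1-\epsilon)$ lies in the matroid polytope. Fix $j$ and write this point as a convex combination $\sum c_Be_B$ of bases of $M_0$. Where $|\ell_j|\ge c$, the inequality of arithmetic and geometric means gives
$$\prod_i|\ell_i|^{-2a_i}\le c^{-2\epsilon r}\sum_Bc_B\prod_{i\in B}|\ell_i|^{-2(1-\epsilon)}.$$
For $M$ near $M_0$, the forms $(\ell_i)_{i\in B}$ are linear coordinates of bounded distortion. Each term on the right therefore has uniformly bounded integral. Summing over $j$ gives the upper bound. ∎

For an arrangement in general position, $\omega_M$ spans $F^d$ of one eigenspace of $\mathcal V_\alpha\otimes\mathbb C$. Indeed, any other holomorphic form in that eigenspace is $g\,\omega_M$ with $g$ regular on the arrangement complement. Square integrability prevents $g$ from having poles, so $g$ is constant.

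Let $\mathcal M_a\in\operatorname{Pic}(Z)_{\mathbb Q}$ be the extension of this line. Let $\mathcal O_a$ be the GIT polarization of $Q_a$. For $k$ sufficiently divisible, the sections of $k\mathcal O_a$ are the polynomials of degree $k$ and weight $ka$ in the Plücker coordinates.

**Proposition 3.2.** *We have $\mathcal M_a\sim_{\mathbb Q}\pi^*q_a^*\mathcal O_a$, and $\Lambda(\mathcal V_\alpha)-\mathcal M_a$ is nef.*

*Proof.* The assignment $s\mapsto s(M)\,\omega_M^{\otimes k}$ identifies $k\mathcal O_a$ with $k\mathcal M_a$ over $\mathbf X$. Up to a constant, the squared Hodge norm of this section is $|s(M)|^2I(M)^k$.

Replace $M$ by $gM\operatorname{diag}(\tau)$. Then $s$ is multiplied by $(\det g)^k\prod\tau_i^{ka_i}$, and $I$ is multiplied by $|\det g|^{-2}\prod|\tau_i|^{-2a_i}$. So the norm is invariant.

Let $z\in Z$, and choose $s$ not vanishing at $q_a\pi(z)$. Represent this point by a matrix $M_0$. The quotient map to $Q_a$ is open. By Lemma 3.1, the norm is therefore bounded above and below on the part of $\mathbf X$ near $z$. By (H2), the identification takes local generators to local generators along every boundary divisor. This proves the first assertion.

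The difference $\Lambda(\mathcal V_\alpha)-\mathcal M_a$ is a sum of classes $\det F^p$ of eigenspaces, so it is nef by (H1). ∎

### 3.2. Equidistribution of Galois orbits

Reduction modulo $\mathbb Z^n$ identifies each chamber with an open subset of $\mathbb T$.

**Definition 3.3.** A weight $\alpha$ is *generic* if its Galois orbit meets every chamber.

A generic weight is nonresonant, because points of chambers are nonresonant and this property is Galois invariant.

**Lemma 3.4.** *The weights that are not generic lie in a finite union of proper closed subgroups of $\mathbb T$.*

*Proof.* There are finitely many chambers, so we may treat one at a time. Choose a smooth function $f\ge0$ on $\mathbb T$, supported in the chamber, with mean $1$. Its Fourier series
$$f=1+\sum_{\rho\ne0}\hat f(\rho)e^{2\pi i\rho}$$
converges absolutely. Here $\rho$ runs over the continuous homomorphisms $\mathbb T\to\mathbb R/\mathbb Z$.

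Let $m_\rho$ be the order of $\rho(\alpha)$. The average of $e^{2\pi i\rho}$ over $[\alpha]$ is the normalized Ramanujan sum $\mu(m_\rho)/\varphi(m_\rho)$.

Choose a finite set $S$ of nonzero $\rho$ such that $\sum_{\rho\notin S\cup\{0\}}|\hat f(\rho)|<\frac12$. Then choose $e\ge1$ such that $\varphi(m')>2\sum_{\rho\in S}|\hat f(\rho)|$ for every $m'$ not dividing $e$.

If $e\rho(\alpha)\ne0$ for all $\rho\in S$, the average of $f$ over $[\alpha]$ is positive, so $[\alpha]$ meets the chamber. The subgroups $\ker(e\rho)$ are proper because $\mathbb T$ is connected. ∎

### 3.3. Proof of Theorem 1.2

By Lemma 3.4, it suffices to treat a generic weight $\alpha$. In each chamber choose a point $a$ representing a conjugate of $\alpha$.

Every component of a point $\xi\in\overline{\mathbf X}$ has a polytope containing some chamber. By (K4), the points $q_a(\xi)$ therefore determine all the components of $\xi$. By (K1), the morphism $\overline{\mathbf X}\to\prod_aQ_a$ is finite.

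Let $C\subseteq Z$ be a curve not contracted by $\pi$. Some $q_a\pi$ is nonconstant on $C$, and Proposition 3.2 gives
$$\Lambda(\mathcal V_\alpha)\cdot C\ge\mathcal M_a\cdot C>0.$$
This is (2.4), and (1) follows.

Since $\alpha$ is nonresonant, Proposition 2.2 shows that every limit mixed Hodge structure is pure, and it gives (3). In particular the local monodromy around each boundary divisor of $Z$ is finite. By Griffiths' extension theorem [Gri70, Theorem 9.5], the period map extends to a holomorphic map $Z\to\Gamma\backslash D$.

This map contracts exactly the curves of $\Lambda(\mathcal V_\alpha)$-degree zero. These are the curves contracted by $\pi$. So the map descends to $\overline{\mathbf X}$ and is finite there, which proves (2). ∎

## 4. Complete intersections of Fermat type

The cover $Y_N$ has character group $\mathbb T[N]$. For small $N$ this group need not meet all chambers, so we verify (2.4) differently, by reducing to points in the line.

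### 4.1. Cross-ratios

Take a set $J$ of $r-2$ indices and four further indices $i,j,k,l$. Then
$$\frac{p_{Jik}\,p_{Jjl}}{p_{Jil}\,p_{Jjk}}$$
is, up to sign, a cross-ratio of the four points cut out on the line $\bigcap_{s\in J}H_s$. By (K3) it extends to a morphism $\overline{\mathbf X}\to\mathbb P^1$.

The next lemma is a form of a known fact on realizations of matroids; compare [GRS95].

**Lemma 4.1.** *The product of the cross-ratios is a finite morphism on $\overline{\mathbf X}$.*

*Proof.* Suppose that the four Plücker coordinates of a cross-ratio are nonzero on a component $L$ of $\xi$. By (K2) and $T$-invariance, its value at $L$ equals its value at $\xi$. There are finitely many matroid subdivisions of $\Delta$. So it suffices to show that these values determine $L$ up to $T$, once its matroid is fixed.

Choose a basis and write $L$ as the row space of $(I_r\mid A)$. Its $T$-orbit is the class of $A$ modulo scaling of rows and columns. Consider the bipartite graph whose edges are the nonzero entries of $A$. The class of $A$ is determined by the alternating products of entries along the cycles of this graph. Chordless cycles suffice, since a chord splits a cycle into two shorter ones.

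A chordless cycle of length $2s$ gives an $s\times s$ submatrix whose only nonzero entries, after reordering, are $u_i=A_{i,i}$ and $v_i=A_{i,i+1}$, with indices modulo $s$. Its alternating product is $\prod u_i/\prod v_i$.

For $s=2$ this is a cross-ratio up to sign. For $s>2$, pivot on $u_s$. In the new basis we obtain a chordless cycle of length $2s-2$ whose closing entry is $-v_{s-1}v_s/u_s$. The alternating product changes only by a sign. We conclude by induction on $s$. ∎

### 4.2. Proof of Theorem 1.3

Let $C\subseteq Z$ be a curve not contracted by $\pi$. By (H1) and (2.4), it suffices to find one weight $\alpha\in\mathbb T[N]$ with $\Lambda(\mathcal V_\alpha)\cdot C>0$.

**Step 1.** By Lemma 4.1, some cross-ratio is nonconstant on $C$. Let $I$ be the set of its $r+2$ indices.

Any $r+2$ hyperplanes in general position can be written as
$$H_i=\{D\in\operatorname{Sym}^d\mathbb P^1:y_i\in D\}$$
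for a unique $y\in\mathrm M_{0,I}$. This is the classical fact that $d+3$ points in general position in the dual space lie on a unique rational normal curve. The chosen cross-ratio is a cross-ratio of four of the $y_i$. After blowing up $Z$ and lifting $C$, we thus have a morphism $Z\to\overline{\mathrm M}_{0,I}$ that is nonconstant on $C$.

Let $\alpha$ have support exactly $I$. Let $\mathcal W_\alpha$ be the pullback of the corresponding weight one variation on $\mathrm M_{0,I}$. Write $V_\beta$ and $W_\beta$ for the eigenspaces of $\mathcal V_\alpha$ and $\mathcal W_\alpha$.

The complement of the hyperplanes indexed by $I$ is $\operatorname{Sym}^d(\mathbb P^1\setminus y)$. The local system $\mathcal L_\beta$ pulls back to the $d$-fold external power of the corresponding local system on $\mathbb P^1\setminus y$. The Künneth formula therefore gives, as in [Ter88],
$$V_\beta\cong\textstyle\bigwedge^dW_\beta\cong W_\beta^\vee\otimes\det W_\beta,$$
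up to a twist of finite order. Here we used that $W_\beta$ has rank $r=d+1$.

The numerical class of the Griffiths bundle is unchanged by duality and by twists with rank one variations. Hence
$$\Lambda(\mathcal V_\alpha)\cdot C=\Lambda(\mathcal W_\alpha)\cdot C.$$

**Step 2.** The general points of $C$ map to one boundary stratum of $\overline{\mathrm M}_{0,I}$, possibly the open one. Some component $E$ of the corresponding stable curves has $s\ge4$ special points with varying moduli. These points partition $I$ into blocks $I_1,\dots,I_s$.

Choose nonzero residues $\beta_1,\dots,\beta_s$ in pairs $(1/N,-1/N)$, with one triple $(1/N,1/N,-2/N)$ if $s$ is odd. Their representatives in $(0,1)$ have sum $\sigma=\lfloor s/2\rfloor$, so $2\le\sigma\le s-2$.

Since $N\ge3$, every nonzero residue is a sum of two nonzero residues, hence of any positive number of them. We can therefore choose $\alpha\in\mathbb T[N]$ with support $I$ and with $\alpha(I_j)=\beta_j$ for all $j$.

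The period map of the weight $\beta$ on $\mathrm M_{0,s}$ is an immersion. Indeed, the holomorphic forms in the two conjugate eigenspaces are
$$g\,\prod(t-y_j)^{-\beta_j}dt\qquad\text{and}\qquad g'\prod(t-y_j)^{\beta_j-1}dt,$$
with $\deg g\le\sigma-2$ and $\deg g'\le s-\sigma-2$. The codifferential of the period map is multiplication of forms. The products $gg'\,dt^2/\prod(t-y_j)$ span the cotangent space of $\mathrm M_{0,s}$.

**Step 3.** Apply (2.2) in rank two. Each component of the stable curve contributes its $H^1_c$ minus its $H^2_c$, and the latter is of Tate type. So for general $z\in C$, the odd weight part of $[\mathcal W_\alpha]_z$ in $\overline{\mathsf K}$ is an effective sum. It contains the Hodge structure of the weight $\beta$ on $E$.

By Step 2, this summand runs through uncountably many isomorphism classes as $z$ varies. An effective class has only finitely many effective summands. Hence $[\mathcal W_\alpha]_z$ takes uncountably many values in $\overline{\mathsf K}$. By Lemma 6.1 and (H1), we have $\Lambda(\mathcal W_\alpha)\cdot C>0$. ∎

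### 4.3. Proof of Corollary 1.4

Put $b=(1-\frac1N,\dots,1-\frac1N)$ and $G=\mu_N^n/\mu_N$. The canonical divisor of $Y_N$ is the pullback of $K_{\mathbb P^d}+\sum b_iH_i$. It is ample because $n(1-\frac1N)>r$.

The walls for Alexeev's spaces are the hyperplanes $b(J)=k$ with $1\le k\le r-1$. A diagonal point $(c,\dots,c)$ with $c<1$ that lies on a wall has
$$c\le\tfrac{k}{k+1}\le1-\tfrac1r<1-\tfrac1N.$$
So no wall separates $b$ from $(1,\dots,1)$, and $\overline{\mathbf X}_b=\overline{\mathbf X}$ by [Ale08, Theorem 1.4(3)].

We may assume that $Z$ maps to the KSBA moduli space of stable varieties. Let $\lambda$ be the pullback of the CM line bundle of that space, and let $\lambda_b$ be the pullback of the CM line bundle of $\overline{\mathbf X}_b$. Both CM line bundles are ample [PX17].

Take a curve in $Z$ meeting $\mathbf X$. After a finite base change $B$, the family $Y_N$ has a stable extension $\mathcal Y\to B$. By uniqueness, $G$ acts on $\mathcal Y$. The fibers are reduced and $G$ acts trivially on $B$, so the quotient map has no vertical ramification. Thus $\mathcal Y/G$, with its branch divisor, is the stable family of weighted arrangements.

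The degrees of $\lambda$ and $\lambda_b$ on $B$ are the top self-intersections of the relative log canonical divisors. They therefore differ by the factor $|G|$. The classes of curves meeting $\mathbf X$ span $N_1(Z)$, by the Hodge index theorem applied to complete intersections. Hence $\lambda\equiv|G|\lambda_b$.

The map from $Z$ to the KSBA moduli space thus contracts the same curves as $\pi$. By Lemma 6.2 its Stein factorization is $\overline{\mathbf X}$, and Theorem 1.3 applies. ∎

## 5. Weighted stable arrangements

We now make Theorem 1.5 precise and prove it. Let $\Delta_b=\{x\in\Delta:x_i\le b_i\text{ for all }i\}$. For each chamber meeting the interior of $\Delta_b$, choose a rational point $a$ of the intersection. Put $\mathcal M=\sum_a\mathcal M_a$. We claim that
$$\overline{\mathbf X}_b\cong\operatorname{Proj}\bigoplus_kH^0(Z,k\mathcal M).$$

*Proof of Theorem 1.5.* By [Ale08, Theorems 1.4 and 1.5], each $q_a$ factors as $\overline{\mathbf X}\to\overline{\mathbf X}_b\to Q_a$. By Proposition 3.2, $\mathcal M$ is the pullback of an ample class on $\prod_aQ_a$. It remains to check that $\overline{\mathbf X}_b\to\prod_aQ_a$ is finite.

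Alexeev's space parametrizes stable toric varieties with a finite equivariant map to the weighted Grassmannian [Ale08, §§5–7]. The weighted Grassmannian agrees with $\mathrm{Gr}(r,n)$ on the locus of those $L$ for which $P_L$ meets the interior of $\Delta_b$.

For the image of a point $\xi\in\overline{\mathbf X}$, the irreducible components of this stable toric variety correspond to the orbits $TL_k$ lying in that locus. Each such $P_{L_k}$ contains one of the chosen points $a$, so the orbit $TL_k$ is recorded by $q_a(\xi)$. The images of the components determine the stable toric variety up to finitely many possibilities, since the gluing must be compatible with a finite map. The fibers are therefore finite. ∎

## 6. Contraction criteria

The first lemma converts the vanishing of a degree into a condition that can be checked point by point.

**Lemma 6.1.** *Let $\mathcal V$ be a polarizable integral variation of Hodge structure on $\mathbf X$, and let $C\subseteq Z$ be an irreducible curve. Then $\Lambda(\mathcal V)\cdot C=0$ if and only if the classes $[\mathcal V]_z$, for $z\in C$, take countably many values in $\overline{\mathsf K}$.*

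*Proof.* After a Kawamata cover we may assume that the local monodromies are unipotent. Let $C^\circ$ be the part of the normalization of $C$ lying over the open stratum of $Z$ that contains the generic point of $C$.

The graded pieces $\mathcal G_k$ of the monodromy weight filtration are polarizable integral variations on $C^\circ$, and $[\mathcal V]_z=\sum_k[\mathcal G_{k,z}]$. The restriction to $C$ of the canonical extension of $F^p$ is filtered by the canonical extensions of the $F^p\mathcal G_k$ [Sch73, CKS86]. Hence
$$\Lambda(\mathcal V)\cdot C=\sum_k\deg\Lambda(\mathcal G_k).$$
Each term is the integral of a semipositive curvature form. That form vanishes identically exactly when the period map of $\mathcal G_k$ is constant [Gri70].

If the degree is zero, then $[\mathcal V]_z$ is constant on $C^\circ$, whose complement is finite.

Conversely, suppose that there are countably many values in $\overline{\mathsf K}$. Each value determines the simple constituents of the $\mathcal G_{k,z}$ up to Tate twist. It therefore allows only finitely many isomorphism classes for each $\mathcal G_{k,z}$. An isomorphism class of rational Hodge structures occupies a countable subset of the period domain. So the local lifts of the period maps have countable image and are constant. ∎

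The second is the rigidity lemma.

**Lemma 6.2** ([Deb01, Proposition 1.14]). *Let $f\colon Z\to W$ and $g\colon Z\to W'$ be surjective morphisms of normal projective varieties with connected fibers. If $g$ contracts every curve contracted by $f$, then $g$ factors through $f$. If they contract the same curves, then $W\cong W'$.*
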